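\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appl}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A characterization of torus quotients]
{A characterization of torus quotients via multivalued vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Zhang characterized complex tori by a primitive automorphism group whose continuous and discrete parts are infinite. We replace the group by a semigroup of dominant meromorphic maps, and its continuous part by a transitive system of vector fields which may have poles and monodromy. The resulting condition is necessary and sufficient for the dynamics to be a finite quotient of affine dynamics on a compact or algebraic torus. This classifies the primitive unbounded semigroups which preserve a meromorphic rigid geometric structure. For singular vector fields on non-projective manifolds, the proof depends on the recently announced existence of good minimal models for K\"ahler pairs.
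\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\ge1$, and $G$ is a semigroup of dominant meromorphic self-maps of $X$ containing the identity. Zariski open sets are non-empty. We call $G$ \emph{unbounded} if the degrees $\deg g=\int_X g^*\omega\wedge\omega^{n-1}$, $g\in G$, are unbounded. The pair $(X,G)$ is \emph{primitive} if there is no dominant meromorphic map $X\dto Y$, with $0<\dim Y<n$, such that every $g\in G$ descends to a meromorphic self-map of $Y$.

Fu and Zhang \cite[Theorem 1.1]{FZ} proved that $X$ is a complex torus when $G$ is a subgroup of $\Aut(X)$, the group $G\cap\Aut_0(X)$ is infinite and of infinite index in $G$, and all finite-index subgroups of $G$ act primitively. The infinitude of $G\cap\Aut_0(X)$ is a strong requirement. It fails for Kummer surfaces, and it is lost when a point of a torus is blown up. We replace it by a condition which survives bimeromorphic changes and finite quotients.

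A \emph{system of vector fields} on $X$ is a local system $\kk\subset T_U$ of finite rank, consisting of holomorphic vector fields on a Zariski open set $U$, which is meromorphic in the following sense: for each $k$, the $\OO_U$-module generated by the $k$-jets of $\kk$ agrees on a Zariski open set with a coherent subsheaf of the jet bundle $J^kT_X$. Its sections may have infinite monodromy and essential singularities. The system is \emph{transitive} if it spans the tangent space at some point. We say that $G$ \emph{preserves} it if, for each $g\in G$, we have $g^*\kk=\kk$ on a Zariski open set. The simplest systems are the finite-dimensional spaces of meromorphic vector fields, such as $H^0(X,T_X)$.

A \emph{cover} of $X$ is a dominant generically finite meromorphic map $p:X'\dto X$ from a compact K\"ahler manifold. It is a \emph{$G$-cover} if it is Galois and every $g\in G$ lifts to a meromorphic self-map of $X'$. The semigroup of all lifts is denoted by $G'$. We call $(X,G)$ a \emph{torus quotient} if some $G$-cover is bimeromorphic to a compact complex torus $A$, or birational to $A=(\C^*)^n$, in such a way that $G'$ acts on $A$ by affine maps (isogenies followed by translations). Kummer examples, Latt\`es maps, Chebyshev maps and monomial maps are of this kind.

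\begin{theorem}\label{ThA}
Let $G$ be a semigroup of dominant meromorphic self-maps of a compact K\"ahler manifold $X$. Suppose that
\begin{itemize}
\item[(1)] $G$ preserves a transitive system of vector fields;
\item[(2)] $G$ is unbounded;
\item[(3)] $(X,G)$ is primitive.
\end{itemize}
Then $(X,G)$ is a torus quotient. Conversely, every torus quotient satisfies {\rm(1)}.
\end{theorem}

One case rests on very recent work. When $X$ is not projective and the system is not spanned by global holomorphic vector fields, we use the existence of good minimal models for K\"ahler klt pairs. This is stated as (GMM) in \S\ref{nonproj}, and is announced in the preprints \cite{HW,HL}. That case of Theorem \ref{ThA}, and of the applications below, is conditional on (GMM). The projective case and the case of global holomorphic vector fields do not use it.

The projective case is deduced from a statement about flat connections. By a \emph{rational flat connection} we mean an algebraic vector bundle with an algebraic flat connection on a Zariski open set, taken up to shrinking that set. Irregular singularities are allowed.

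\begin{theorem}\label{ThB}
Suppose that $X$ is projective, $G$ is unbounded and $(X,G)$ is primitive. Let $E$ be a rational flat connection on $X$ with $g^*E\simeq E$ for every $g\in G$. Then $(X,G)$ is a torus quotient, or $E$ becomes trivial on a $G$-cover. In particular, $(X,G)$ is a torus quotient as soon as $E$ has one non-algebraic horizontal section.
\end{theorem}

\begin{remark}\label{rThm}
(i) The hypotheses of \cite[Theorem 1.1]{FZ} imply ours, with $\kk=H^0(X,T_X)$, and we recover that theorem in \S\ref{pfC}. No primitivity is required here of finite-index subgroups, and nothing is assumed about dynamical degrees or about $K_X$.

(ii) The finiteness theorem for almost homogeneous manifolds on which \cite{FZ} rests was extended to normal projective varieties by Brion \cite{Bri}. These results need an actual group action, which condition (1) does not provide.

(iii) For rational maps of $\PP^1$, Theorem \ref{ThA} goes back to Ritt \cite{Ri} and Casale \cite{Cas}. Cantat and Favre \cite{CF} classified the birational symmetries of foliated surfaces. The closest result in higher dimension known to us is due to Lo Bianco, Pereira, Rousseau and Touzet \cite{LPRT}, who treat rational maps preserving a transversely projective foliation of codimension one. We follow their plan of first controlling a flat connection and then integrating closed $1$-forms. In arbitrary rank the control comes from theorems of Cadorel, Deng and Yamanoi \cite{CDY} and of Mochizuki \cite{M1}.

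(iv) Conditions (2) and (3) and the K\"ahler assumption are all needed. We do not know whether ``transitive'' can always be weakened to ``non-zero''. Granting (GMM), it can unless $X$ is rationally connected. See \S\ref{Rmk}.
\end{remark}

Our first application sharpens the conclusion when the maps or the vector fields are more regular. Parts (a) and (c) together contain the theorem of Fu and Zhang.

\begin{appl}\label{ThC}
Suppose that $G$ is unbounded and $(X,G)$ is primitive.
\begin{itemize}
\item[(a)] If $G$ is a subgroup of $\Aut(X)$ and preserves a transitive system, then $(X,G)$ is a torus quotient with $A$ compact.
\item[(b)] If $G$ preserves a transitive finite-dimensional space $V$ of meromorphic vector fields, then $X$ itself is bimeromorphic to a compact torus or to $(\C^*)^n$. There $G$ acts by affine maps and $V$ is the space of translation-invariant fields.
\item[(c)] If $G$ preserves the Lie algebra of a connected meromorphic subgroup $H\ne(1)$ of $\Aut_0(X)$, then $X$ is a compact complex torus, or a toric variety with torus $H$.
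\end{itemize}
\end{appl}

The second application concerns rigid geometric structures in the sense of Gromov \cite{Gr}. We allow them to be meromorphic, and to be rigid only on a Zariski open set, as in \cite{Du}. Examples are meromorphic affine or projective connections, generically non-degenerate meromorphic quadratic forms, and meromorphic conformal structures when $n\ge3$. D'Ambra and Gromov \cite{DG} proposed that rigid structures with large symmetry groups should be classifiable. For primitive meromorphic dynamics the classification is as follows.

\begin{appl}\label{ThD}
If $G$ is unbounded and $(X,G)$ is primitive, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ preserves a meromorphic rigid geometric structure.
\item[(b)] $G$ preserves a flat torsion-free meromorphic affine connection.
\item[(c)] $(X,G)$ is a torus quotient.
\end{itemize}
\end{appl}

\section{Proof of Theorems}

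\subsection{}
Call $(X,G)$ \emph{admissible} if it satisfies (2) and (3). When $X$ is projective we write $K=\C(X)$. Primitivity then says that a $G$-stable subfield $\C\subset L\subset K$ has transcendence degree $0$ or $n$.

For projective $X$, boundedness can be tested with any nef and big divisor $N$ on any smooth projective model. Indeed, choose a birational morphism $a:W\to X$ such that $b=g\circ a$ is a morphism, and put
\[
\deg_N g=b^*N\cdot(a^*N)^{n-1}.
\]
This is unchanged when $N$ is pulled back to a higher model, and it is comparable with $\deg g$ when $N$ is ample. If $N'$ is also nef and big, then $cN'-N$ is $\Q$-effective for some $c$. Replacing the factors one at a time gives $\deg_Ng\le c^n\deg_{N'}g$.

\begin{lemma}\label{cover}
Let $X$ be projective, $(X,G)$ admissible, and $p:X'\dto X$ a $G$-cover. Then $(X',G')$ is admissible, and every $G'$-cover of $X'$ is a $G$-cover of $X$. If $(X',G')$ is a torus quotient, so is $(X,G)$.
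\end{lemma}

\begin{proof}
The Galois group $F$ of $p$ lies in $G'$. If $L\subset\C(X')$ is a $G'$-stable subfield, then $L^F=L\cap K$ is $G$-stable and has the same transcendence degree. Hence $(X',G')$ is primitive. We may assume that $p$ is a morphism. For a lift $g'$ of $g$ we have $\deg_{p^*N}g'=|F|\deg_Ng$, so $G'$ is unbounded.

Let $X''$ be a $G'$-cover of $X'$. All elements of $F$ lift to $X''$, so $X''$ is Galois over $X$. Two lifts of $g\in G$ to $X''$ differ by a deck transformation. Hence the lifts of $G$ to $X''$ are exactly the lifts of $G'$, and the remaining assertions follow.
\end{proof}

A dominant map is a local biholomorphism at a general point, so it pulls back meromorphic tensors of every type. The proof of the next lemma uses a variant of the Tits fibration, which appears in both \cite{FZ} and \cite{Du}.

\begin{lemma}\label{tensor}
Let $(X,G)$ be admissible, and let $V$ be a finite-dimensional $G$-stable space of meromorphic sections of $T_X^{\otimes i}\otimes(\Omega^1_X)^{\otimes j}$, where $i,j\ge0$. Then evaluation at a general point is injective on $V$. In particular, no element of $V\setminus\{0\}$ is a non-constant multiple of another. A finite-dimensional $G$-stable space of meromorphic functions consists of constants.
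\end{lemma}

\begin{proof}
Each $g^*$ is injective, hence bijective, on $V$. The rule $\psi(x)=\{s\in V\mid s(x)=0\}$ defines a meromorphic map from $X$ to a Grassmannian of $V$, and $\psi\circ g=(g^*)^{-1}\circ\psi$.

Suppose that $\psi$ is not constant. By primitivity it is generically finite. Then $X$ is Moishezon and K\"ahler, hence projective. On a model where $\psi$ is a morphism, $N=\psi^*\OO(1)$ is nef and big, and $b^*N\sim a^*N$ in the notation above. Thus $\deg_Ng=N^n$ for all $g$, which contradicts (2).

So $\psi$ is constant. Its value consists of sections vanishing at a general point, and is therefore zero. For the last assertion, add the constants to the given space.
\end{proof}

\begin{lemma}\label{forms}
Let $X$ be projective and $(X,G)$ admissible. Suppose that the irregularity $q(X)$ is positive, or that there is a non-zero finite-dimensional $G$-stable space $V$ of closed rational $1$-forms. Then $X$ is birational to an abelian variety or to $(\C^*)^n$, with $G$ acting by affine maps.
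\end{lemma}

\begin{proof}
We use Kawamata's theorem \cite[Theorems 1 and 28]{Ka}: the quasi-Albanese map of a smooth quasi-projective variety of logarithmic Kodaira dimension $\bar\kappa=0$ is dominant and has irreducible general fibres.

Suppose that $q(X)>0$. Each $g$ induces an affine map of $\Alb(X)$. By primitivity the Albanese map is generically finite onto its image, so $\kappa(X)\ge0$. The spaces $H^0(X,mK_X)$ are $G$-stable, so they have dimension at most $1$ by Lemma \ref{tensor}. Thus $\kappa(X)=0$ and the Albanese map is birational.

Suppose that $q(X)=0$, and put $\Lambda=K^*/\C^*$, a free abelian group. For every Zariski open set $U$ we have
\begin{equation}\label{H1}
H^1(U,\Z)=\OO(U)^*/\C^*\subset\Lambda,
\end{equation}
where $\OO(U)$ is the ring of regular functions. By the algebraic de Rham theorem for affine $U$, the space of closed rational $1$-forms is therefore $dK\oplus(\C\otimes\Lambda)$, with $\Lambda$ embedded by $d\log$. Both summands are $G$-stable. The projection of $V$ to $dK$ is zero by the last assertion of Lemma \ref{tensor}.

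Let $M_\Q\ne0$ be the smallest subspace of $\Q\otimes\Lambda$ whose complexification contains $V$. Since $g^*V=V$ and $g^*$ is injective on $\Q\otimes\Lambda$, we have $g^*M_\Q=M_\Q$. Choose $h_1,\dots,h_r\in K^*$ representing a basis of the $G$-stable lattice $M_\Q\cap\Lambda$. The ring $\C[h_1^{\pm1},\dots,h_r^{\pm1}]\subset K$ is $G$-stable, so $K$ is finite over its fraction field by primitivity. Its integral closure $R$ in $K$ is finitely generated and $G$-stable, and has fraction field $K$.

Let $Z$ be a resolution of $\operatorname{Spec}R$. The elements of $G$ are morphisms of $\operatorname{Spec}R$. Hence they preserve the spaces of logarithmic pluricanonical forms of $Z$ \cite[Chapter 11]{Ii}, and $\bar\kappa(Z)\le0$ by Lemma \ref{tensor}. A suitable wedge product of the $d\log h_i$ is a non-zero logarithmic $n$-form, so $\bar\kappa(Z)=0$.

Since $q(X)=0$, the quasi-Albanese variety of $Z$ is the algebraic torus with character group $R^*/\C^*$, and $G$ acts on it by affine maps. The quasi-Albanese map is generically finite because $h_i\in R^*$. By Kawamata's theorem it is birational.
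\end{proof}

For the next lemma we need the following result \cite[Corollary B]{CDY}. \emph{Let $U$ be a smooth quasi-projective variety such that $\pi_1(U)$ has a Zariski dense representation in a complex semisimple group of positive dimension. Then a proper birational modification of a finite \'etale cover of $U$ has a dominant morphism to a positive-dimensional variety of log general type.}

\begin{lemma}\label{monodromy}
Let $X$ be projective, and let $(X,G)$ be admissible but not a torus quotient. Let $\mathcal L$ be a complex local system on a Zariski open set $U$. Assume that, for every $g\in G$, we have $g^*\mathcal L\simeq\mathcal L$ on some Zariski open set. Then $\mathcal L$ becomes trivial on a $G$-cover.
\end{lemma}

\begin{proof}
Let $\rho:\pi_1(U)\to\GL_r(\C)$ be the monodromy. Its image $\Gamma$ is finitely generated and does not change when $U$ is shrunk. Let $H$ be the Zariski closure of $\Gamma$. For each $g$ there are a Zariski open set $U_g\subset U$, on which $g$ is a morphism to $U$, and a matrix $c_g$, such that
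\begin{equation}\label{conj}
\rho(g_*\gamma)=c_g\,\rho(\gamma)\,c_g^{-1}\qquad(\gamma\in\pi_1(U_g)).
\end{equation}
Conjugation by $c_g$ thus maps $\Gamma$ into $\Gamma$, and $H$ onto $H$.

\smallskip
\emph{Step 1: passing to finite index.}
Every finite-index subgroup of $\Gamma$ contains a finite-index subgroup $\Gamma_1$ stable under all endomorphisms of $\Gamma$: intersect the kernels of the finitely many homomorphisms from $\Gamma$ to a suitable finite group. By \eqref{conj} and the Riemann existence theorem, $\rho^{-1}(\Gamma_1)$ defines a $G$-cover. By Lemma \ref{cover} and Selberg's lemma, we may therefore assume that $H$ is connected and that the image $\bar\Gamma$ of $\Gamma$ in $\bar H=H/\operatorname{Rad}(H)$ is torsion-free. We must now show that $H=(1)$.

Write $\bar\rho$ for the induced representation in $\bar H$. By \eqref{conj}, $\bar\rho$ and $\bar\rho\circ g_*$ have the same kernel in $\pi_1(U_g)$.

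\smallskip
\emph{Step 2: an invariant boundary.}
We use a partial compactification familiar from the construction of Shafarevich morphisms (cf.\ \cite{Bru}). We may assume that $X\setminus U$ is a simple normal crossing divisor. A stratum lying on exactly $k$ components gives a cone $\mathbb R_{\ge0}^k$ of the associated cone complex, and a local monodromy homomorphism $\Z^k\to\bar\Gamma$. As $\bar\Gamma$ is torsion-free, the kernel is cut out by finitely many rational linear forms. Choose a regular projective subdivision of the complex such that none of these forms changes sign on a new cone. Replace $X$ by the corresponding toroidal modification, which leaves $U$ unchanged. Now the real span of each kernel meets its cone in a face.

Let $D$ be the union of the components of $X\setminus U$ around which $\bar\rho$ is non-trivial. Then $\bar\rho$ factors through $\pi_1(X\setminus D)$, and the following holds.
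\begin{itemize}
\item[$(*)$] If a holomorphic disc $\delta:\Delta\to X$ maps the punctured disc $\Delta^*$ into $U$, and $\bar\rho$ is trivial on $\delta_*\pi_1(\Delta^*)$, then $\delta(0)\notin D$.
\end{itemize}
Indeed, a small loop in $\Delta^*$ maps to a lattice point in the interior of the cone of the stratum containing $\delta(0)$. If this point is in the kernel, then so are all lattice points of the cone. Hence no component through $\delta(0)$ belongs to $D$.

We claim that the spaces
\[
V_m=H^0\bigl(X,\Omega^1_X(\log D)^{\otimes m}\bigr)
\]
are $G$-stable. Take $s\in V_m$, $g\in G$, and a general point $x$ of a prime divisor $B\subset X$. Then $g$ is holomorphic at $x$. If $B\subset D$, then $g^*s$ is logarithmic at $x$, because $g^{-1}(D)\subset B$ near $x$. If $B\not\subset D$, take a small disc $\delta$ transverse to $B$ at $x$, with $\delta(\Delta^*)\subset U_g$. Its $\bar\rho$-monodromy is trivial, hence so is that of $g\circ\delta$. By $(*)$ we have $g(x)\notin D$, and $g^*s$ is holomorphic at $x$. The claim follows.

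\smallskip
\emph{Step 3: $H$ is solvable.}
Suppose that $\bar H\ne(1)$, and apply the theorem of \cite{CDY} to $X\setminus D$. Pull back two linearly independent logarithmic pluricanonical forms of the same weight from the variety of log general type. On a finite \'etale Galois cover of $X\setminus D$, with group $F$, we obtain non-zero logarithmic covariant tensors $s_0$ and $s_1=hs_0$, where $h$ is a non-constant rational function. Form the symmetric product
\[
\prod_{\gamma\in F}\gamma^*(ts_0+s_1)
=\Bigl(\prod_{\gamma\in F}\gamma^*s_0\Bigr)\prod_{\gamma\in F}(t+\gamma^*h).
\]
The coefficients of this polynomial in $t$ are $F$-invariant logarithmic tensors. They descend to elements of a single space $V_m$, since a cover $z=w^e$ identifies the logarithmic cotangent bundles. The leading coefficient is non-zero. As $h$ is not constant, some other coefficient is a non-constant multiple of it. This contradicts Lemma \ref{tensor}.

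\smallskip
\emph{Step 4: $H$ is trivial.}
Otherwise $H/[H,H]$ is a non-trivial connected group in which $\Gamma$ has dense image, so $\Hom(\Gamma,\Z)\ne0$. We have $q(X)=0$ by Lemma \ref{forms}. Hence \eqref{H1} embeds $\Hom(\Gamma,\Z)$ in $\Lambda$, and the image is $G$-stable by \eqref{conj}. The logarithmic derivatives of its elements span a non-zero finite-dimensional $G$-stable space of closed $1$-forms. This contradicts Lemma \ref{forms}.
\end{proof}

\subsection{Proof of Theorem \ref{ThB}}
Assume that $(X,G)$ is not a torus quotient. It suffices to show that $E$ has regular singularities. For then, by Lemma \ref{monodromy}, its pull-back to some $G$-cover is regular with trivial monodromy, and hence trivial \cite{De1}.

The functor $g^*$ is exact and preserves rank, and $g^*E\simeq E$ has the same length as $E$. So $g^*$ takes the simple constituents of $E$ to simple connections, and preserves the semisimplification of $E$ up to isomorphism. An extension of regular connections is regular. In proving regularity we may therefore assume that $E$ is semisimple.

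We use the following results of Mochizuki (\cite[\S1.2, Theorems 16.2.1 and 16.2.4]{M1}; see also \cite[Theorem 3.16]{M2}).
\begin{itemize}
\item[(M1)] After blowing up $X$, there is a simple normal crossing divisor $D$ such that $E$ is a good meromorphic flat bundle on $(X,D)$.
\item[(M2)] On such a model, $E|_{X\setminus D}$ underlies a good wild harmonic bundle whose Higgs field $\theta$ has purely imaginary residue eigenvalues, and whose sections of polynomial growth are the meromorphic sections of $E$. This harmonic bundle is unique up to isomorphism.
\item[(M3)] Near a point of $D$, after extracting roots of the coordinates defining $D$, the eigenvalues of $\theta$ have the form $\frac12d\mathfrak a+\beta$. Here $\mathfrak a$ runs through all the irregular values of $E$, and $\beta$ has bounded, possibly multivalued, coefficients in a logarithmic frame.
\end{itemize}

By (M3), the coefficients of $\chi(t)=\det(t-\theta)$ are rational symmetric differentials. Given $g\in G$, choose morphisms $a,b:W\to X$ with $a$ birational and $b=g\circ a$, such that $a^{-1}(D)\cup b^{-1}(D)$ has simple normal crossings. Goodness and the conditions in (M2) are preserved by pull-back under $a$ and $b$. Since $a^*E\simeq b^*E$, uniqueness gives $a^*\chi=b^*\chi$. Thus
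\begin{equation}\label{chi}
g^*\chi=\chi\qquad(g\in G).
\end{equation}

As $\theta\wedge\theta=0$, we can write $\chi(t)=\prod_i(t-\eta_i)$, where the $\eta_i$ are $1$-forms with coefficients in an algebraic closure $\bar K$ of $K$. Their coefficients in any $K$-basis of $\Omega^1_{K/\C}$ generate one and the same finite Galois extension $K'$ of $K$. Let $\sigma$ be any extension of $g^*:K\to K$ to $\bar K$. By \eqref{chi}, $\sigma$ permutes the $\eta_i$. It also takes a $K$-basis of $\Omega^1_{K/\C}$ to another, so $\sigma(K')\subset K'$. Hence $K'$ defines a $G$-cover $p:X'\to X$, and the $\eta_i$ span a $G'$-stable space of rational $1$-forms on $X'$. We may assume that $p$ is a morphism and that $D'=p^{-1}(D)$ has simple normal crossings.

The $\eta_i$ are closed. This is the Lagrangian property of the spectral variety (cf.\ \cite[\S3.4]{M2}), and we recall the argument. On $X'\setminus D'$ the forms $\eta_i$ are locally bounded, hence holomorphic. Near a general point of each component of $D'$, after a ramified cover, (M3) shows that $\eta_i$ is the sum of an exact meromorphic form and a logarithmic form. Hence $d\eta_i\in H^0(X',\Omega^2_{X'}(\log D'))$. This space injects into $H^2(X'\setminus D',\C)$ by \cite[\S3.2]{De2}, so $d\eta_i=0$.

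By Lemmas \ref{cover} and \ref{forms}, all the $\eta_i$ vanish. By (M3), $d\mathfrak a$ is then logarithmic for every irregular value $\mathfrak a$, so $\mathfrak a$ has no pole. Thus $E$ is regular, and Theorem \ref{ThB} follows. \qed

\subsection{Proof of Theorem \ref{ThA}: the converse and the projective case}
Let $(X,G)$ be a torus quotient, projective or not. The space of translation-invariant vector fields on $A$ is stable under $G'$, which contains the Galois group. So it descends to a transitive system on $X$ preserved by $G$.

Now let $X$ be projective and assume (1)--(3), with system $\kk$. Suppose that $(X,G)$ is not a torus quotient. By Lemma \ref{cover}, all these assumptions pass to $G$-covers.

Let $E_k\subset J^kT_X$ be the rational subbundle spanned by the $k$-jets of $\kk$. A finite-dimensional space of germs is separated by jets of some finite order. So for large $k$ the maps $\kk\otimes\OO\to E_{k+1}\to E_k$ are isomorphisms on a Zariski open set. The inverse of the second map, followed by the inclusion $E_{k+1}\subset J^1E_k$, is a rational connection on $E_k$. Its horizontal sections are the $k$-jets of the sections of $\kk$. It is therefore flat, and $g^*E_k\simeq E_k$ for all $g\in G$.

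By Theorem \ref{ThB} we may assume, after passing to a $G$-cover, that $\kk$ is spanned by a $G$-stable space $V$ of rational vector fields. Transitivity and Lemma \ref{tensor} show that a basis $v_1,\dots,v_n$ of $V$ is a rational frame of $T_X$. By the same lemma the $G$-stable space $V+[V,V]$ has dimension at most $n$. So $V$ is a Lie algebra.

Consider the reciprocal connection of this frame (cf.\ \cite{BC}), defined on $T_X$ by
\[
\nabla_{v_i}w=[v_i,w].
\]
It is flat by the Jacobi identity, because $[v_i,v_j]\in V$. It depends only on $V$, so $G$ preserves it. By Theorem \ref{ThB} again, after passing to a further $G$-cover its horizontal sections form an $n$-dimensional $G$-stable space $V'$ of rational vector fields. Lemma \ref{tensor}, applied to $V+V'$, gives $V=V'$. Hence $V$ is abelian.

The coframe dual to $v_1,\dots,v_n$ therefore consists of closed forms, and its span is $G$-stable. By Lemma \ref{forms}, $(X,G)$ is a torus quotient, a contradiction. \qed

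\subsection{Proof of Theorem \ref{ThA}: the non-projective case}\label{nonproj}
The result on minimal models which we use is the following (\cite{HW,HL}; see also \cite{HX}).
\begin{quote}
(GMM) Let $X$ be a compact K\"ahler manifold and $B$ a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $K_X+B$ is pseudo-effective, then $(X,B)$ has a good minimal model. In particular, there is a bimeromorphic map $X\dto X_0$ to a $\Q$-factorial compact K\"ahler variety, whose inverse contracts no divisor, such that the image $(X_0,B_0)$ is klt and $K_{X_0}+B_0$ is semi-ample.
\end{quote}
We also use a classical fact \cite{Fu,Li}:
\begin{itemize}
\item[$(**)$] A compact K\"ahler manifold which is not uniruled and has a non-zero holomorphic vector field has positive irregularity.
\end{itemize}

\begin{lemma}\label{irregular}
Assume {\rm(GMM)}. Let $X$ be non-uniruled, and let $D$ be a simple normal crossing divisor with $\kappa(X,K_X+\frac12D)\le0$. Suppose that $X\setminus D$ carries a non-zero local system $\kk$ of holomorphic vector fields. Then some cover of $X$ has positive irregularity. If $\kk$ has trivial monodromy, then $q(X)>0$.
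\end{lemma}

\begin{proof}
By \cite{Ou}, a non-uniruled compact K\"ahler manifold has pseudo-effective canonical class. So (GMM) applies to $B=\frac12D$, and $K_{X_0}+B_0\sim_\Q0$. Let $\omega_0$ be a K\"ahler class on $X_0$. Computing on a resolution gives $K_{X_0}\cdot\omega_0^{n-1}\ge0$, so $B_0=0$. Thus $X_0$ is klt with $K_{X_0}\sim_\Q0$, and all components of $D$ are contracted. Hence $\kk$ is defined on a smooth Zariski open set $U_0\subset X_0$ whose complement has codimension at least $2$. Note that $\pi_1(U_0)=\pi_1((X_0)_{\rm reg})$.

Suppose that $\kk$ has finite monodromy. The \'etale cover of $U_0$ defined by the kernel extends to a finite normal cover $X_1\to X_0$. A non-zero section of $\kk$ extends to a vector field on $X_1$ by normality, and lifts to the functorial resolution. By $(**)$ this resolution has positive irregularity. It is bimeromorphic to $X$ if the monodromy is trivial.

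Suppose that the monodromy is infinite. If all quasi-\'etale covers of $X_0$ had irregularity zero, then every linear representation of $\pi_1((X_0)_{\rm reg})$ would have finite image. For projective $X_0$ this is \cite[Corollary 13.10]{GGK}. The K\"ahler case follows because $X_0$ has a projective locally trivial deformation (\cite[Theorem B]{BGL}; see \cite[\S9.1]{Gu}). So some cover has positive irregularity.
\end{proof}

Let $X$ be non-projective and assume (1)--(3). The algebraic reduction and the maximal rationally connected fibration are $G$-equivariant. A K\"ahler manifold which is Moishezon or rationally connected is projective. By primitivity, $X$ therefore has algebraic dimension zero and is not uniruled.

Some cover of $X$ has positive irregularity. If $\kk$ is spanned by global holomorphic vector fields, this is $(**)$. In general, blow up $X$ so that $\kk$ is defined outside a simple normal crossing divisor, and apply Lemma \ref{irregular}. Its hypothesis on $\kappa$ holds because $X$ has no non-constant meromorphic function.

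Every cover of $X$ has algebraic dimension zero. Its Albanese map is therefore surjective with connected fibres \cite[\S13]{Ue}, and its irregularity is at most $n$. Choose a cover $p:X'\dto X$ of maximal irregularity. We may take it to be Galois, with group $F$. Put $A=\Alb(X')$. The Albanese map induces a dominant map $\pi:X\dto A/F$ with irreducible general fibres.

Let $g\in G$. A component of the fibre product of $g\circ p$ and $p$ gives two covers $u_1,u_2:X''\dto X'$ with
\begin{equation}\label{corr}
p\circ u_2=g\circ p\circ u_1.
\end{equation}
By maximality, both $u_1^*$ and $u_2^*$ are isomorphisms on holomorphic $1$-forms. The common kernel of the holomorphic $1$-forms is the tangent space to the Albanese fibres. Hence $g$ maps general fibres of $\pi$ into fibres, and descends to $A/F$. By primitivity $\dim A=n$. So $X'$ is bimeromorphic to $A$.

We may now take $X'=A$. Dividing by the translations in $F$, we may also assume that $F$ contains no non-zero translation. In \eqref{corr} we have $q(X'')=n$, so we may take $X''$ to be a torus, and then $u_1,u_2$ are affine. Let $\ell_1,\ell_2$ be their linear parts, and let $\tau\in\ker\ell_1$. For general $x\in X''$, \eqref{corr} gives
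\[
p\bigl(u_2(x)+\ell_2(\tau)\bigr)=p\bigl(u_2(x)\bigr).
\]
So translation by $\ell_2(\tau)$ lies in $F$, and $\ell_2(\tau)=0$. Hence $u_2=g'\circ u_1$ for an affine map $g'$ of $A$, which lifts $g$. The other lifts are obtained by composing with $F$, so they are affine too. This completes the proof of Theorem \ref{ThA}. \qed

\section{Proof of Applications}

\subsection{Proof of Application \ref{ThC}}\label{pfC}
(a) By Theorem \ref{ThA} we only need to exclude $A=(\C^*)^n$. In that case $X$ is projective. Let $X'$ be the functorial resolution of the normalization of $X$ in $\C(A)$. The group $G'$ acts biregularly on $X'$, and preserves the form $\Omega=\bigwedge_i dx_i/x_i$ up to sign. As $X'$ is rational, $\Omega$ has a pole. The finitely many polar components are permuted by $G'$.

A divisor along which $\Omega$ has a pole is a log canonical place of a smooth toric pair. So its valuation is monomial, and is given by a non-zero cocharacter of $A$. We obtain a non-empty finite set $S$ of non-zero cocharacters which is stable under the linear parts of $G'$. The characters vanishing on $S$ generate a $G'$-stable subfield of $\C(A)$ of transcendence degree less than $n$. By Lemma \ref{cover} this field is $\C$, so $S$ has rank $n$. The linear parts of $G'$ therefore form a finite group. Hence $G'$ is bounded, contrary to Lemma \ref{cover}.

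\smallskip
(b) Let $p:A\dto X$ be the $G$-cover given by Theorem \ref{ThA}, with group $F$, and let $V_A$ be the space of translation-invariant fields. If $X$ is projective, Lemma \ref{tensor} applied to $p^*V+V_A$ gives $p^*V\subset V_A$. Otherwise $A$ has algebraic dimension zero, and every meromorphic vector field lies in $V_A$. By transitivity $p^*V=V_A$. The group $F$ fixes $p^*V$ pointwise, so it consists of translations. Thus $A/F$ is a torus of the same kind as $A$, and it has the required properties.

\smallskip
(c) By \cite[Theorem 4.1]{Fu} there is a meromorphic quotient $X\dto X/H$ whose general fibres are orbit closures. It is $G$-equivariant, since $G$ preserves the tangent spaces of the orbits. By primitivity $X/H$ is a point, so $V=\operatorname{Lie}(H)$ is transitive. By (b) there is a bimeromorphic map $p:A\dto X$ with $p^*V=V_A$. It conjugates the group of translations of $A$ to $H$. The indeterminacy locus and the critical locus of $p$ in $A$ are invariant under translations, hence empty. So $p$ is an open embedding. If $A$ is compact, $p$ is an isomorphism. If $A=(\C^*)^n$, it makes $X$ a toric variety. \qed

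\medskip
We now deduce \cite[Theorem 1.1]{FZ}. Let $G\le\Aut(X)$ satisfy its hypotheses. Automorphisms of bounded degree lie in finitely many components of $\Aut(X)$ \cite{Fu,Li}, so $G$ is unbounded.

The definition of primitivity in \cite{FZ} involves only holomorphic fibrations on K\"ahler models where $G$ acts biregularly. This makes no difference. Given an equivariant meromorphic map $X\dto Y$, pass to its Stein factorization, and replace $Y$ by the closure of the family of general fibres in the cycle space of $X$. This closure is a compact K\"ahler space \cite{Va} on which $G$ acts biregularly. An equivariant resolution of the graph then gives a fibration of the kind excluded in \cite{FZ}. So $(X,G)$ is primitive.

Now (c) applies with $H=\Aut_0(X)$, and the proof of (a) excludes the toric case. Hence $X$ is a compact complex torus.

\subsection{Proof of Application \ref{ThD}}
The standard flat connection on $A$ is preserved by all affine maps. So it descends to $X$, and (c) implies (b). An affine connection is a rigid structure, so (b) implies (a).

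Assume (a), and let $\varphi$ be the structure. Thus each $g\in G$ is a local isometry of $\varphi$ at a general point. We use Gromov's theorem in its meromorphic form \cite[Theorem 2.1 and its proof]{Du}: on a Zariski open set $U$, the orbits of the pseudogroup of local isometries are separated by meromorphic functions on $X$ which are invariant under all local isometries. Such functions are $G$-invariant, hence constant by Lemma \ref{tensor}. So $\varphi$ is locally homogeneous on $U$. Its Killing fields then form a local system $\kk$ of finite rank which spans $T_U$ \cite[\S1]{Gr}, and $G$ preserves $\kk$.

By Gromov's integrability theorem \cite[\S1.6]{Gr}, the $k$-jets of Killing fields at a general point are the truncations of the jets which solve a sufficiently high prolongation of the Killing equation. That prolongation is a linear system with meromorphic coefficients. So $\kk$ is a transitive system of vector fields, and Theorem \ref{ThA} gives (c). \qed

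\subsection{Remarks}\label{Rmk}
(i) Both kinds of torus occur, and so do non-trivial quotients. A hyperbolic matrix in $\operatorname{SL}_2(\Z)$ acts on $(\C^*)^2$, on the square of an elliptic curve, and on the Kummer surface of that square. These actions are unbounded and primitive, because they are birational with first dynamical degree greater than $1$. The Kummer surface satisfies (1), although its group $\Aut_0$ is trivial.

\smallskip
(ii) The group $\Aut(\PP^n)$ satisfies (1) and (3). It preserves no meromorphic affine connection, so it does not give a torus quotient. The product of an example from (i) with a curve of genus $2$, acted on trivially, satisfies (1) and (2) and is not a torus quotient.

\smallskip
(iii) Theorem \ref{ThA} fails for general compact complex manifolds, with degrees measured by a Hermitian form. Take a quintic number field with one real place, with ring of integers $\mathfrak o$, and two multiplicatively independent positive units $u,w$. Let $\mathbb H$ be the upper half-plane. The Oeljeklaus--Toma threefold $(\mathbb H\times\C^2)/(\mathfrak o\rtimes u^{\Z})$ has no proper subvariety of positive dimension \cite{OVV}, so every action on it is primitive. Multiplication by $w$ generates an unbounded group of automorphisms, which preserves the local system of constant vector fields. This threefold has $b_1=1$, so it is not dominated by a compact K\"ahler manifold.

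\smallskip
(iv) Granting (GMM), a non-zero system suffices in Theorem \ref{ThA} unless $X$ is rationally connected. Transitivity was not used in \S\ref{nonproj}, so let $X$ be projective and not rationally connected. By primitivity it is not uniruled. Suppose that $(X,G)$ is not a torus quotient. By Theorem \ref{ThB} we may assume that the system is a space $V$ of rational vector fields. By (GMM) and Lemma \ref{tensor}, $X$ has a terminal model $X_0$ with $mK_{X_0}\sim0$ for some $m>0$. Every $g\in G$ multiplies a generator $s$ of $H^0(X_0,mK_{X_0})$ by a non-zero constant.

For a prime divisor $B$ on any model, put $\alpha(B)=1+\operatorname{ord}_B(s)/m$. Then $\alpha(B)\ge1$, with equality exactly for the divisors on $X_0$. If $B\subset X_0$ maps under $g$ onto a divisor $B'$ of some model, with ramification index $e$, then $1=\alpha(B)=e\,\alpha(B')$. So $e=1$ and $B'\subset X_0$. It follows that the reduced polar divisor $P$ of $V$ on $X_0$ satisfies $g^*P=P$. The spaces $H^0(X_0,kP)\subset K$ are thus $G$-stable, and $\kappa(X_0,P)=0$ by Lemma \ref{tensor}. Apply Lemma \ref{irregular} to a log resolution of $(X_0,P)$, with $D$ the sum of the strict transform of $P$ and the exceptional divisors. We get $q(X)>0$, contrary to Lemma \ref{forms}.

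For rationally connected $X$, Theorem \ref{ThB} still reduces the question to a $G$-stable space of rational vector fields which does not span the tangent bundle. We have not been able to settle that case.

\begin{thebibliography}{99}

\bibitem{BGL}
B.~Bakker, H.~Guenancia and C.~Lehn, Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties, Invent.\ Math.\ \textbf{228} (2022), 1255--1308.

\bibitem{BC}
D.~Bl\'azquez-Sanz and G.~Casale, Parallelisms \& Lie connections, SIGMA \textbf{13} (2017), 086.

\bibitem{Bri}
M.~Brion, Automorphism groups of almost homogeneous varieties, in: Facets of Algebraic Geometry, Vol.~I, Cambridge Univ.\ Press, 2022.

\bibitem{Bru}
Y.~Brunebarbe, Existence of the Shafarevich morphism for semisimple local systems, preprint, 2023.

\bibitem{CDY}
B.~Cadorel, Y.~Deng and K.~Yamanoi, Hyperbolicity and fundamental groups of complex quasi-projective varieties, arXiv:\textbf{2212.12225}.

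\bibitem{CF}
S.~Cantat and C.~Favre, Sym\'etries birationnelles des surfaces feuillet\'ees, J.\ Reine Angew.\ Math.\ \textbf{561} (2003), 199--235.

\bibitem{Cas}
G.~Casale, Enveloppe galoisienne d'une application rationnelle de $\PP^1$, Publ.\ Mat.\ \textbf{50} (2006), 191--202.

\bibitem{DG}
G.~D'Ambra and M.~Gromov, Lectures on transformation groups: geometry and dynamics, Surveys in Differential Geometry \textbf{1} (1991), 19--111.

\bibitem{De1}
P.~Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math.\ \textbf{163}, Springer, 1970.

\bibitem{De2}
P.~Deligne, Th\'eorie de Hodge II, Publ.\ Math.\ IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Du}
S.~Dumitrescu, Meromorphic almost rigid geometric structures, arXiv:\textbf{0805.4506}.

\bibitem{FZ}
B.~Fu and D.-Q.~Zhang, A characterization of compact complex tori via automorphism groups, Math.\ Ann.\ \textbf{357} (2013), 961--968.

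\bibitem{Fu}
A.~Fujiki, On automorphism groups of compact K\"ahler manifolds, Invent.\ Math.\ \textbf{44} (1978), 225--258.

\bibitem{GGK}
D.~Greb, H.~Guenancia and S.~Kebekus, Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups, Geom.\ Topol.\ \textbf{23} (2019), 2051--2124.

\bibitem{Gr}
M.~Gromov, Rigid transformations groups, in: G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours \textbf{33}, Hermann, 1988, 65--139.

\bibitem{Gu}
H.~Guenancia, Beauville--Bogomolov decomposition for klt varieties, arXiv:\textbf{2509.10053}.

\bibitem{HW}
C.~Hacon and P.~Wang, Termination of the K\"ahler MMP with scaling, arXiv:\textbf{2611.29683}.

\bibitem{HX}
C.~Hacon and L.~Xie, On the K\"ahler MMP and the transcendental base-point-free theorem, arXiv:\textbf{2607.24986}.

\bibitem{HL}
Z.~Hu and K.~Liu, Good minimal models and termination with scaling for compact K\"ahler pairs, arXiv:\textbf{2611.41013}.

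\bibitem{Ii}
S.~Iitaka, Algebraic Geometry, Graduate Texts in Math.\ \textbf{76}, Springer, 1982.

\bibitem{Ka}
Y.~Kawamata, Characterization of abelian varieties, Compos.\ Math.\ \textbf{43} (1981), 253--276.

\bibitem{Li}
D.~I.~Lieberman, Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds, Lecture Notes in Math.\ \textbf{670}, Springer, 1978, 140--186.

\bibitem{LPRT}
F.~Lo Bianco, J.~V.~Pereira, E.~Rousseau and F.~Touzet, Rational endomorphisms of codimension one holomorphic foliations, arXiv:\textbf{2007.12541}.

\bibitem{M1}
T.~Mochizuki, Wild harmonic bundles and wild pure twistor $D$-modules, Ast\'erisque \textbf{340} (2011).

\bibitem{M2}
T.~Mochizuki, Algebraic integrable connections with bounded irregularity, arXiv:\textbf{2603.02750}.

\bibitem{OVV}
L.~Ornea, M.~Verbitsky and V.~Vuletescu, Flat affine subvarieties in Oeljeklaus--Toma manifolds, Math.\ Z.\ \textbf{292} (2019), 839--847.

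\bibitem{Ou}
W.~Ou, A characterization of uniruled compact K\"ahler manifolds, arXiv:\textbf{2501.18088}.

\bibitem{Ri}
J.~F.~Ritt, Transcendental transcendency of certain functions of Poincar\'e, Math.\ Ann.\ \textbf{95} (1926), 671--682.

\bibitem{Ue}
K.~Ueno, Classification theory of algebraic varieties and compact complex spaces, Lecture Notes in Math.\ \textbf{439}, Springer, 1975.

\bibitem{Va}
J.~Varouchas, K\"ahler spaces and proper open morphisms, Math.\ Ann.\ \textbf{283} (1989), 13--52.

\end{thebibliography}
\end{document}
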